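\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\NM}{\mathbb{N}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\diff}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bimodal capillary-gravity Whitham waves]{A short proof of bimodal bifurcation in the capillary-gravity Whitham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ehrnstr\"om, Johnson, M{\ae}hlen and Remonato on bimodal periodic travelling waves of the capillary-gravity Whitham equation. The waves are the fixed points of one explicit contraction in a weighted Wiener algebra, whose weight is adapted to the ratio of the two amplitudes. No Lyapunov--Schmidt reduction is needed, and the simple, non-resonant and resonant bifurcations all follow from the same estimate. We also give an elementary proof that the kernel of the inverse dispersion operator is completely monotone exactly when the surface tension is at least $4/\pi^2$, with an explicit formula in that range.
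\end{abstract}

\maketitle

\section{Introduction}

The capillary-gravity Whitham equation
\begin{equation}\label{e:whitham}
u_t+M_Tu_x+2uu_x=0
\end{equation}
couples a quadratic nonlinearity to the Fourier multiplier $M_T$ with symbol
\[
m(\xi)=\left(\frac{(1+T\xi^2)\tanh\xi}{\xi}\right)^{1/2},
\]
the phase speed of linear water waves with surface tension $T>0$. The case $T=0$ goes back to Whitham \cite{Whitham}. The small, even and periodic travelling waves of \eqref{e:whitham} were described by Ehrnstr\"om, Johnson, M{\ae}hlen and Remonato \cite{EJMR}. Their central result, \cite[Theorem 4.1]{EJMR}, concerns points where two wavenumbers $k_1,k_2$ share a phase speed. A sheet of bimodal waves bifurcates there, parameterised by a full disk of amplitudes $(t_1,t_2)$, or by a slit disk if one wavenumber divides the other. Our aim is a simpler proof of this theorem.

The proof in \cite{EJMR} follows the scheme of Ehrnstr\"om, Escher and Wahl\'en \cite{EEW}. One shows that the linearisation is Fredholm, performs a Lyapunov--Schmidt reduction, factorises the reduced equations, and applies the implicit function theorem again. The last two steps are repeated in polar coordinates in the resonant case. Versions of this scheme give multimodal waves with vorticity \cite{AV,EW15} and asymmetric waves of \eqref{e:whitham} \cite{MS}. Resonant waves of related models at fixed parameter values have been constructed by majorants \cite{AN} and by reduction \cite{Creedon}.

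We instead read the Fourier equations at $k_1$ and $k_2$ as formulas for the wavespeed and the period, and insert them in the remaining equations. This leaves one fixed-point problem for the profile. It involves a division by each amplitude $t_j$, which is dangerous when one amplitude is much smaller than the other. The remedy is to \emph{use a norm in which the two modes have the same size}. A weight with two values achieves this, unless the wavenumber of the smaller mode is a multiple of that of the larger one. This is the only way in which resonance enters.

Dividing by the amplitude is the device of Crandall and Rabinowitz \cite{CR}, and iterating on a solution and its eigenvalue together is classical, see \cite{KL}. Weighted Wiener algebras go back to Beurling. Our weight expresses quantitatively a fact that also underlies \cite{EEW,EJMR}, namely that functions of period $2\pi/k$ form an algebra. We have not seen it used in this way before.

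The paper is organised as follows.

Section~\ref{sec:kernel} derives what we need about $m$ from the partial fraction expansion of $\coth$. The same expansion gives a short proof of the other principal result of \cite{EJMR}, the threshold $T=4/\pi^2$ for complete monotonicity of the kernel of $M_T^{-1}$ (Theorem~\ref{thm:kernel}). Cauchy's theorem here replaces the theories of Stieltjes and positive definite functions. The bifurcation results use only Lemma~\ref{lem:symbol} from this section.

Section~\ref{sec:onedim} sets up the contraction and obtains the unimodal waves (Theorem~\ref{thm:1D}). Section~\ref{sec:twodim} chooses the weight and proves the main result, Theorem~\ref{thm:2D}. Its sheets are analytic, and in the resonant case the excluded sector shrinks to a parabolic region. No result of \cite{EJMR} is used, and the global theory of that paper is not revisited. Theorem numbers from \cite{EJMR} refer to its arXiv version of January 2019.

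\section{Properties of the symbol and the kernel $K_T$}\label{sec:kernel}

Fix $T>0$ and put $l=1/m$. Then
\begin{equation}\label{e:g}
l(\xi)^2=\frac{g(\xi^2)}{1+T\xi^2},\qquad
g(\lambda)=\sqrt\lambda\coth\sqrt\lambda=1+\sum_{n=1}^\infty\frac{2\lambda}{\lambda+n^2\pi^2}.
\end{equation}

\subsection{The symbol}

\begin{lemma}\label{lem:symbol}
\begin{itemize}
\item[(i)] For $c>0$, the equation $m(\xi)=c$ has at most two roots in $[0,\infty)$. If it has two, then $\xi m'(\xi)$ is non-positive at the smaller and positive at the larger.
\item[(ii)] The function $l$ extends holomorphically to $\Re\zeta>0$, with $\Re l>0$. In each half-plane $\Re\zeta\geq\varepsilon>0$ it is $\mathcal O(|\zeta|^{-1/2})$ as $|\zeta|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{e:g}, $g$ is strictly concave on $[0,\infty)$, so
\[
h(\lambda)=1+T\lambda-c^2g(\lambda)=g(\lambda)\big(m(\sqrt\lambda)^2-c^2\big)
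\]
is strictly convex. It thus has at most two zeros, and if there are two, $h'$ is negative at the smaller and positive at the larger. At a zero $\lambda=\xi^2$ we have $c\,g(\lambda)\,\xi m'(\xi)=\lambda h'(\lambda)$.

(ii) As in \cite[Lemma 2.3]{EJMR}, observe that $\coth\zeta$ and $\zeta^{-1}+T\zeta$ have positive real part when $\zeta$ does. Take $l(\zeta)=(\coth\zeta)^{1/2}(\zeta^{-1}+T\zeta)^{-1/2}$ with principal roots, and use $|\coth\zeta|\leq\coth(\Re\zeta)$.
\end{proof}

\subsection{Complete monotonicity}

Let $K_T$ be the inverse Fourier transform of $l$. As $l(\xi)-(T|\xi|)^{-1/2}$ is integrable, $K_T(x)$ is the sum of $(2\pi T|x|)^{-1/2}$ and a continuous function vanishing at infinity, and
\begin{equation}\label{e:K}
K_T(x)=\frac1\pi\Re\int_0^\infty l(\xi)e^{ix\xi}\diff\xi,\qquad x\neq0,
\end{equation}
as an improper integral. The next result contains \cite[Theorem 2.6]{EJMR}.

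\begin{theorem}\label{thm:kernel}
If $T\geq4/\pi^2$, then
\begin{equation}\label{e:laplace}
K_T(x)=\frac1\pi\int_0^\infty e^{-xy}\sqrt{\max\Big\{\frac{y\cot y}{Ty^2-1},0\Big\}}\diff y,\qquad x>0.
\end{equation}
In particular $K_T$ is completely monotone, that is, $(-1)^nK_T^{(n)}\geq0$ on $(0,\infty)$ for all $n\geq0$. If $0<T<4/\pi^2$, then $K_T$ changes sign and is not monotone on $(0,\infty)$.
\end{theorem}

\begin{remark}
Formula \eqref{e:laplace} is the analogue of the formula of Ehrnstr\"om and Wahl\'en \cite{EW19} for the gravity Whitham kernel, and the decay estimate below is proved as in that paper. The final step uses a classical property of analytic characteristic functions, see \cite[Chapter 7]{Lukacs}.
\end{remark}

\begin{proof}
Let $T\geq4/\pi^2$. Adding and subtracting $g(-1/T)$ in \eqref{e:g} gives
\[
l(\zeta)^2=\frac{T^{-1/2}\cot(T^{-1/2})}{1+T\zeta^2}
+\sum_{n=1}^\infty\frac{2n^2\pi^2}{Tn^2\pi^2-1}\cdot\frac1{\zeta^2+n^2\pi^2}.
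\]
All coefficients are non-negative, since $T^{-1/2}\leq\pi/2$. In the open first quadrant we therefore have $\Im l^2<0$, and so $\Im l<0$, because $\Re l>0$. For $x>0$ and $0<\varepsilon<1$, Cauchy's theorem and Jordan's lemma turn \eqref{e:K} into
\[
\pi K_T(x)=\Re\Big(ie^{ix\varepsilon}\int_0^\infty l(\varepsilon+iy)e^{-xy}\diff y\Big)+\mathcal O(\varepsilon).
\]
For almost every $y$, the square $l(\varepsilon+iy)^2$ tends to the real number $y\cot y/(1-Ty^2)$ as $\varepsilon\to0$. Hence $l(\varepsilon+iy)$ converges, and $-\Im l(\varepsilon+iy)$ tends to the square root in \eqref{e:laplace}. For $\zeta=\varepsilon+iy$ we also have $|\coth\zeta|\leq1/|\sin y|$ and $|1+T\zeta^2|\geq|1-Ty^2|$, so
\[
|l(\varepsilon+iy)|\leq\Big(\frac{1+y}{|\sin y|\,|1-Ty^2|}\Big)^{1/2}.
\]
The denominator has only simple zeros, and the bound is integrable against $e^{-xy}$. Dominated convergence gives \eqref{e:laplace}.

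Now let $T<4/\pi^2$. Then $l^2$ has no zeros or poles in the strip $|\Im\zeta|<\pi/2$, so $l$ is holomorphic and even there. By Lemma~\ref{lem:symbol}(ii) and Cauchy's estimate, $l'=\mathcal O(|\zeta|^{-3/2})$ at infinity in the strip. Shifting the contour in $2\pi xK_T(x)=i\int_\RM l'(\xi)e^{ix\xi}\diff\xi$ shows that $|xK_T(x)|\lesssim e^{-y|x|}$ for each $y<\pi/2$. Thus $l(\zeta)=\int_\RM K_T(x)e^{-ix\zeta}\diff x$ throughout the strip. If $K_T$ were non-negative, we would get
\[
l(iy)=\int_\RM K_T(x)\cosh(xy)\diff x\geq l(0)=1,\qquad 0<y<\pi/2.
\]
But $l(iy)^2=y\cot y/(1-Ty^2)\to0$ as $y\to\pi/2$. So $K_T$ is negative somewhere. As it tends to $+\infty$ at the origin and to $0$ at infinity, it is not monotone.
\end{proof}

\section{One-dimensional bifurcation}\label{sec:onedim}

Waves of speed $c$ and period $2\pi/\kappa$ are sought, as in \cite{EJMR}, among the $2\pi$-periodic solutions of $-cu+M_{\kappa,T}u+u^2=0$, where $M_{\kappa,T}$ has symbol $m(\kappa\xi)$. For even $u=\sum_{n\geq0}u_n\cos(nx)$ this equation reads
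\begin{equation}\label{e:steady}
\big(c-m(\kappa n)\big)u_n=(u^2)_n,\qquad n\in\NM_0.
\end{equation}
Fix $s>1/2$, and let $X$ be the H\"older--Zygmund space $\mathcal C^s_{\rm even}(\mathbb S)$ of real, even, $2\pi$-periodic functions. A \emph{solution} is a triple $(u,c,\kappa)\in X\times\RM\times\RM_+$ satisfying \eqref{e:steady}. It is \emph{nontrivial} if $u\neq0$.

Fix also $c_0,\kappa_0>0$. The kernel of the linearisation at $(0,c_0,\kappa_0)$ is spanned by the functions $\cos(nx)$ with $n$ in
\[
N=\{n\in\NM_0\colon m(\kappa_0n)=c_0\},
\]
a set of at most two elements by Lemma~\ref{lem:symbol}(i). Every integer divides $0$, and $0$ divides only itself. We call $u$ \emph{$k$-modal} if $u_n=0$ whenever $k\nmid n$. This means $2\pi/k$-periodic if $k\geq1$, and constant if $k=0$.

\subsection{Norms and parameters}

A \emph{weight} is a function $\omega\colon\NM_0\to[1,\infty)$ with $\omega(|p\pm q|)\leq\omega(p)\omega(q)$. Products of weights are weights. For cosine series with complex coefficients put
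\[
\|f\|_\omega=\sum_{n\geq0}\omega(n)|f_n|.
\]
Since $2\cos(px)\cos(qx)=\cos((p+q)x)+\cos((p-q)x)$, we have $\|f\tilde f\|_\omega\leq\|f\|_\omega\|\tilde f\|_\omega$. Write $\|\cdot\|$ and $A$ for the norm and Banach algebra given by $\omega\equiv1$, and $A_s$ for the algebra given by $\omega(n)=(1+n)^s$. The real elements of $A_s$ embed continuously in $X$, because $\|\cos(n\cdot)\|_X\lesssim(1+n)^s$. By Bernstein's theorem \cite[Section I.6]{Katznelson}, $X$ embeds continuously in $A$.

The important weights are
\[
\omega_{k,R}(n)=\begin{cases}1,&k\mid n,\\ R,&k\nmid n,\end{cases}\qquad k\in\NM_0,\quad R\geq1.
\]
If $k$ divides $p$ and $q$, it divides $p\pm q$. So $\omega=\omega_{k,R}$ satisfies $\omega(|p\pm q|)\leq\max\{\omega(p),\omega(q)\}$. It is therefore a weight, and
\begin{equation}\label{e:tame}
\|f^2\|_\omega\leq2\|f\|\,\|f\|_\omega\qquad\text{for }\omega=\omega_{k,R}.
\end{equation}

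By Lemma~\ref{lem:symbol}(ii), $|m(\kappa n)|\to\infty$ as $n\to\infty$, uniformly for complex $\kappa$ near $\kappa_0$. Hence the coefficients of the multiplier
\[
Gf=\sum_{n\notin N}\frac{f_n}{c-m(\kappa n)}\cos(nx)
\]
are holomorphic and uniformly bounded on one complex neighbourhood of $(c_0,\kappa_0)$. As parameters we use
\[
a_j=c-m(\kappa k_j),\qquad 1\leq j\leq d,
\]
in two settings that will be treated together.
\begin{itemize}
\item[$d=1$:] $k_1\in N$ divides no other element of $N$, and we work in the closed subalgebra of $k_1$-modal functions. The coordinates are $(a_1,\kappa)$, and $\kappa$ is a passive parameter.
\item[$d=2$:] $N=\{k_1,k_2\}$. The map $(c,\kappa)\mapsto(a_1,a_2)$ has Jacobian $k_1m'(\kappa_0k_1)-k_2m'(\kappa_0k_2)$ at $(c_0,\kappa_0)$, which is non-zero by Lemma~\ref{lem:symbol}(i). So $(a_1,a_2)$ are holomorphic coordinates near $(c_0,\kappa_0)$, real exactly when $(c,\kappa)$ is real.
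\end{itemize}
Write $G=G_a$, and let $|\cdot|$ be the maximum norm on $\CM^d$. Cauchy's estimates for the coefficients show that $G_a$ is holomorphic in operator norm. They also give $r,C>0$ such that, \emph{for every weight},
\begin{equation}\label{e:G}
\|G_af\|_\omega\leq C\|f\|_\omega,\qquad
\|(G_a-G_{\tilde a})f\|_\omega\leq C|a-\tilde a|\,\|f\|_\omega
\end{equation}
whenever $|a|,|\tilde a|\leq r$ (and $|\kappa-\kappa_0|\leq r$ if $d=1$).

\subsection{The contraction}

Prescribe non-zero amplitudes $u_{k_j}=t_j$, and put $v=\sum_jt_j\cos(k_jx)$. The equations \eqref{e:steady} with $n=k_j$ say that $a=a(u)$, where $a_j(u)=(u^2)_{k_j}/t_j$. Those with $n\notin N$ say that $u=v+G_a(u^2)$. (If $d=1$ and $N$ has a second element, its equation reads $0=0$.) So \eqref{e:steady} is equivalent to $a=a(u)$ together with
\[
u=\Phi(u):=v+G_{a(u)}(u^2).
\]

\begin{lemma}\label{lem:contraction}
Let $t\in\CM^d$ have non-zero components, let $\omega$ be a weight, and put $b=\|v\|_\omega$. Suppose that
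\begin{equation}\label{e:small}
\mu:=\frac{b^2}{\min_j\omega(k_j)|t_j|}\leq\varepsilon_0:=\min\Big\{\frac r4,\frac14,\frac1{16C}\Big\}.
\end{equation}
Then $\Phi$ is a contraction of the ball $\|u\|_\omega\leq2b$, with constant $1/2$. Its fixed point satisfies $\|u-v\|_\omega\leq4Cb^2$ and $|a(u)|\leq4\mu$, and is the same for all weights satisfying \eqref{e:small}.
\end{lemma}

\begin{proof}
Note that $b\leq\mu$, and that $|f_{k_j}/t_j|\leq\mu b^{-2}\|f\|_\omega$ for all $f$. For $u,w$ in the ball we have $\|u^2\|_\omega\leq4b^2$ and $\|u^2-w^2\|_\omega\leq4b\|u-w\|_\omega$. Hence
\[
|a(u)|\leq4\mu\leq r,\qquad |a(u)-a(w)|\leq4\mu b^{-1}\|u-w\|_\omega,
\]
and \eqref{e:G} gives
\begin{align*}
\|\Phi(u)-v\|_\omega&\leq4Cb^2\leq b,\\
\|\Phi(u)-\Phi(w)\|_\omega&\leq(4Cb+16Cb\mu)\|u-w\|_\omega\leq\tfrac12\|u-w\|_\omega.
\end{align*}
The fixed point is the limit of the iterates $\Phi^p(v)$, which do not depend on $\omega$.
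\end{proof}

\begin{corollary}\label{cor:analytic}
Let $D\subset\CM^d$ be open. Suppose that each $t\in D$ with non-zero components satisfies \eqref{e:small} for some weight $\omega(n)\geq(1+n)^s$, which may depend on $t$. Then the fixed point $u\in A_s$ and $a(u)$ extend to holomorphic functions of $t\in D$ (and of $\kappa$ if $d=1$). For real arguments they define solutions with $u_{k_j}=t_j$.
\end{corollary}

\begin{proof}
Off the hyperplanes $t_j=0$, the iterates $\Phi^p(v)$ are holomorphic with values in $A_s$, and real for real arguments. They converge uniformly, since $\|\Phi^p(v)-u\|_\omega\leq2^{-p}\varepsilon_0$. So $u$ and $a(u)$ are holomorphic and bounded there. By Riemann's removable singularity theorem, which holds equally for Banach-valued maps, they extend across the hyperplanes. The extensions have the stated properties by continuity.
\end{proof}

The next lemma shows that no small solution is missed.

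\begin{lemma}\label{lem:apriori}
Let $(u,c,\kappa)$ be a solution with $\|u\|\leq1/(4C)$ and $(c,\kappa)$ near $(c_0,\kappa_0)$, and put $v=\sum_{n\in N}u_n\cos(nx)$. Then $\|u\|_\omega\leq2\|v\|_\omega$ for every $\omega=\omega_{k,R}$. In particular, $u=0$ if $v=0$, and $u$ is $k$-modal if $v$ is.
\end{lemma}

\begin{proof}
As $\omega$ is bounded, $\|u\|_\omega$ is finite. From $u=v+G(u^2)$, \eqref{e:tame} and \eqref{e:G} we get $\|u\|_\omega\leq\|v\|_\omega+\frac12\|u\|_\omega$. If $v$ is $k$-modal, then $\|v\|_\omega$ does not depend on $R$, and we let $R\to\infty$.
\end{proof}

\subsection{Unimodal waves}

The following is \cite[Theorem 3.1 and Remark 3.3]{EJMR}.

\begin{theorem}\label{thm:1D}
Let $k\in N$ divide no other element of $N$. For some $\varepsilon>0$ there is a real-analytic sheet
\[
\mathcal S^k=\{(u(t,\kappa),c(t,\kappa),\kappa)\colon0<|t|<\varepsilon,\ |\kappa-\kappa_0|<\varepsilon\}
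\]
of $k$-modal solutions, with $u=t\cos(kx)+\mathcal O(t^2)$ in $X$ and $c=m(\kappa k)+\mathcal O(t)$. It contains all nontrivial $k$-modal solutions near $(0,c_0,\kappa_0)$, and all nontrivial solutions near that point if $N=\{k\}$.
\end{theorem}

\begin{proof}
Take $d=1$ and $\omega(n)=(1+n)^s$. Then $\mu=b=(1+k)^s|t|$, so Lemma~\ref{lem:contraction} and Corollary~\ref{cor:analytic} give the sheet. By Lemma~\ref{lem:apriori}, a nearby nontrivial $k$-modal solution has $t=u_k\neq0$ and $\|u\|\leq2|t|$. It is thus the fixed point of Lemma~\ref{lem:contraction} for $\omega\equiv1$, and lies on $\mathcal S^k$. If $N=\{k\}$, every nearby solution is $k$-modal by Lemma~\ref{lem:apriori}.
\end{proof}

\section{Two-dimensional local bifurcation}\label{sec:twodim}

Let now $N=\{k_1,k_2\}$, labelled as in \cite{EJMR} so that $1\leq k_1<k_2$ or $k_2=0$. In both cases $k_2\nmid k_1$. Theorem~\ref{thm:1D} thus provides $\mathcal S^{k_2}$, and also $\mathcal S^{k_1}$ when $k_1\nmid k_2$. With $|t|=\max\{|t_1|,|t_2|\}$, put
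\[
\eta(t)=\begin{cases}|t|,&k_1\nmid k_2\quad\text{(the non-resonant case)},\\[2pt] |t|^2/|t_2|,&k_1\mid k_2\quad\text{(the resonant case)},\end{cases}
\]
where $\eta(t)=\infty$ if $t_2=0$ in the resonant case.

\begin{theorem}\label{thm:2D}
For some $\varepsilon>0$ there is a real-analytic family of solutions
\begin{align*}
u(t)&=t_1\cos(k_1x)+t_2\cos(k_2x)+\mathcal O(|t|^2)\quad\text{in }X,\\
(c(t),\kappa(t))&=(c_0,\kappa_0)+\mathcal O(\eta(t)),
\end{align*}
defined for all $t\in\RM^2$ with $\eta(t)<\varepsilon$, and satisfying $u(t)_{k_j}=t_j$. Let $\mathcal S^{mixed}$ be the set of these solutions with $t\neq0$. In a neighbourhood of $(0,c_0,\kappa_0)$ in $X\times\RM\times\RM_+$ the following holds.
\begin{itemize}
\item[(i)] If $k_1\nmid k_2$, every nontrivial solution lies in $\mathcal S^{k_1}\cup\mathcal S^{k_2}\cup\mathcal S^{mixed}$.
\item[(ii)] If $k_1\mid k_2$, every nontrivial solution with $\eta(u_{k_1},u_{k_2})<\varepsilon$ lies in $\mathcal S^{k_2}\cup\mathcal S^{mixed}$.
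\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.1]{EJMR}. In case (i) the parameter set is a full neighbourhood of the origin. In case (ii), let $0<\delta<\pi/2$ and $t=\varrho(\cos\vartheta,\sin\vartheta)$ with $\delta<|\vartheta|<\pi-\delta$. Then $\eta(t)\leq\varrho/\sin\delta$. Restricting to $0<\varrho<\varepsilon_\delta:=\varepsilon\sin\delta$ gives the slit sheet $\mathcal S^{mixed}_\delta$ of \cite{EJMR}, on which $c-c_0$ and $\kappa-\kappa_0$ are $\mathcal O(\varrho)$. Once the neighbourhood is so small that $\varrho<\varepsilon_\delta$ in it, (ii) shows that $\mathcal S^{k_2}\cup\mathcal S^{mixed}_\delta$ contains all its nontrivial solutions with $\delta<|\vartheta|<\pi-\delta$.
\end{remark}

\begin{proof}
\emph{The weight.} Take $d=2$ and $t\in\CM^2$ with $t_1t_2\neq0$. Choose $\{i,j\}=\{1,2\}$ with $|t_i|\geq|t_j|$, and let
\[
\omega_t=\omega_{k_i,R},\qquad R=|t_i|/|t_j|.
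\]
Then $\omega_t(k_1)|t_1|=\omega_t(k_2)|t_2|=|t|$, unless $k_i\mid k_j$. That exception occurs only in the resonant case with $i=1$, and there the two products are $|t|$ and $|t_2|$. In all cases
\[
\|v\|_{\omega_t}\leq2|t|,\qquad\min\{\omega_t(k_1)|t_1|,\ \omega_t(k_2)|t_2|\}=|t|^2/\eta(t).
\]
Put $B=(1+\max\{k_1,k_2\})^s$. Both weights $\omega_t(n)$ and $(1+n)^s\omega_t(n)$ then have
\begin{equation}\label{e:mu}
b\leq2B|t|,\qquad\mu\leq4B^2\eta(t),
\end{equation}
so both satisfy \eqref{e:small} when $\eta(t)<\varepsilon:=\varepsilon_0/(4B^2)$.

\emph{Existence.} Corollary~\ref{cor:analytic}, applied to the open set $D=\{t\in\CM^2\colon\eta(t)<\varepsilon\}$ and the weights $(1+n)^s\omega_t(n)$, gives the analytic family. By Lemma~\ref{lem:contraction} and \eqref{e:mu}, $u-v=\mathcal O(|t|^2)$ in $A_s$ and $a=\mathcal O(\eta(t))$ when $t_1t_2\neq0$. By continuity these bounds hold on all of $D$, and they are the stated expansions.

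\emph{Completeness.} Let $(u,c,\kappa)$ be a nontrivial solution near $(0,c_0,\kappa_0)$, and put $t=(u_{k_1},u_{k_2})$. Then $\eta(t)<\varepsilon$, by smallness in case (i) and by assumption in case (ii).

If $t_1t_2\neq0$, then $u$ is a fixed point of $\Phi$, and $\|u\|_{\omega_t}\leq2\|v\|_{\omega_t}$ by Lemma~\ref{lem:apriori}. Lemma~\ref{lem:contraction} gives $u=u(t)$. Since $a=a(u)$ determines $(c,\kappa)$, the solution lies in $\mathcal S^{mixed}$.

If $t_1=0$, then $u$ is $k_2$-modal by Lemma~\ref{lem:apriori}, and the solution lies in $\mathcal S^{k_2}$ by Theorem~\ref{thm:1D}. If $t_2=0$, we are in case (i), and for the same reason it lies in $\mathcal S^{k_1}$.
\end{proof}

\end{document}
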